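# Witnessing dp-rank by Ramsey's theorem and compactness

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short elementary proof that the dp-rank of a dependent type is witnessed, after adding parameters, by sequences of realizations of that type. This was proved by Kaplan and Simon for NTP₂ theories and by Chernikov for all theories. Our proof works in every theory and uses only Ramsey's theorem and compactness. We also show that the dp-rank of any type is witnessed by sequences of singletons, answering a question of Ramakrishnan.

## 1. Introduction

Work in a monster model $\mathfrak C$ of an arbitrary complete theory $T$. Let $p(x)$ be a partial type over $A$, where $x$ is a finite tuple.

A family of infinite sequences is *mutually indiscernible* (*m.i.*) over $B$ if each sequence is indiscernible over $B$ together with the others. A tuple $c$ *breaks* a sequence over $B$ if the sequence is not indiscernible over $Bc$. A *witness for $c$ over $B$* is a family of sequences, m.i. over $B$, each of which $c$ breaks over $B$.

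By definition, $\operatorname{dp}(p)\ge\kappa$ if some $c\models p$ has a witness over $A$ consisting of $\kappa$ sequences. The type $p$ is *independent* if this holds for every cardinal $\kappa$, and *dependent* otherwise.

**Theorem A.** *If $p$ is dependent and $\operatorname{dp}(p)\ge\kappa$, then some $c\models p$ has a witness, over some $A'\supseteq A$, consisting of $\kappa$ sequences of realizations of $p$.*

**Theorem B.** *If $p$ is independent, then for every $\kappa$ some $c\models p$ has a witness, over some $A'\supseteq A$ with $A'\setminus A$ finite, consisting of $\kappa$ sequences of singletons.*

**Theorem C.** *For any $p$ with $\operatorname{dp}(p)\ge\kappa$, some $c\models p$ has a witness, over some $A'\supseteq A$, consisting of $\kappa$ sequences of singletons.*

Breaking one sequence takes only finitely many parameters. So in Theorems A and C one can take $A'\setminus A$ finite if $\kappa$ is finite, and of size at most $\kappa$ otherwise.

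### Previous results

The main theorems of Kaplan and Simon [KS] are Theorem B and, for NTP₂ theories, Theorem A. Their proof of Theorem A uses two results of Chernikov and Kaplan [CK]: forking equals dividing over models, and Kim's lemma for strictly invariant sequences. It also uses heirs, coheirs, products of invariant types and shrinking of indiscernibles.

Chernikov [Ch, Theorem 5.3] removed the NTP₂ assumption. He did so by localizing the theory of forking to a type and combining it with the honest definitions of [CS]. These are the two proofs of Theorem A known to me.

Ramakrishnan asked whether Theorem C holds; the question is recorded as open in [KS, §1]. The answer was known for independent types [KS], for types in one variable [KS, Ch], and in dp-minimal theories [S1].

### What is new

The main contribution is the proof of Theorem A in Section 3. It gives Chernikov's general version with no forking, invariant types, shrinking of indiscernibles or honest definitions. Dependence is used once, in the last line of the key lemma.

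We keep two ideas from [KS]: replace the sequences one at a time, and show that if replacement is impossible then some formula alternates too often. Kaplan and Simon need forking theory to produce an invariant type, along whose Morley sequences the alternation takes place. We show that a single indiscernible sequence of copies of the original witness does this job.

Section 4 proves Theorem B, so that both main theorems of [KS] are covered. That proof is a reorganization of theirs. Section 5 proves Theorem C, which to my knowledge is new. Neither section is needed for Theorem A.

## 2. Conventions and standard tools

An *array* is a family of sequences of finite tuples, called its *rows*. Rows are indexed by $\omega$ unless stated otherwise. This loses nothing in the definition of dp-rank, since a failure of indiscernibility involves finitely many elements and m.i. rows can be lengthened by compactness. We write $\mathcal I+\mathcal I'$ for row-by-row concatenation.

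A *finite subarray* consists of finitely many terms, kept in their order. Its *shape* records how many terms come from each row. An array is m.i. over $B$ exactly when finite subarrays of the same shape have the same type over $B$. Thus mutual indiscernibility is expressed by a set of formulas over $B$.

We use Ramsey's theorem in its two usual forms.

* **Ramsey** (applied row by row; see [Ch, Lemma 1.2(2)]). Given an array, a shape, and finitely many formulas with parameters, some finite subarray of that shape is m.i. with respect to those formulas.
* **Extraction** ([TZ, Lemma 5.1.3]). Given an infinite sequence of possibly infinite tuples and a set $B$, there is a $B$-indiscernible sequence, of any prescribed infinite order type, whose increasing tuples satisfy every formula over $B$ that holds of all increasing tuples of the given sequence.

A formula $\varphi(x,y)$ *shatters* a set $C$ if every subset of $C$ has the form $\{c\in C:\ \models\varphi(c,b)\}$ for some $b$. The following is standard.

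**Lemma 1.** *If a formula with parameters shatters arbitrarily large finite sets of realizations of $p$, then $p$ is independent.*

*Proof.* Absorb the parameters of the formula $\varphi(x,y)$ into $y$. If $\{c_S:S\subseteq n\}$ is a shattered set of size $2^n$, there are $b_0,\dots,b_{n-1}$ with $\varphi(c_S,b_i)\Leftrightarrow i\in S$. So by compactness there is an infinite sequence $(b_i)$ such that $p$ is consistent with every assignment of truth values to the formulas $\varphi(x,b_i)$.

By extraction, we may take this sequence $A$-indiscernible and indexed by $\kappa\times\omega$ in lexicographic order, for any given $\kappa$. Its $\kappa$ rows are m.i. over $A$. They are all broken by any $c\models p$ with $\varphi(c,b_{t,i})\Leftrightarrow i=0$. ∎

## 3. Proof of Theorem A

Consider the following situation, where $I$ is a sequence and $\mathcal J$ is an array:

$$A\subseteq B,\qquad c\models p,\qquad (I,\mathcal J)\text{ is m.i. over }B,\qquad c\text{ breaks }I\text{ over }B.\tag{$*$}$$

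A *replacement for $I$* is a sequence $E$, together with a base $B'\supseteq B$, such that $(E,\mathcal J)$ is m.i. over $B'$ and $c$ breaks $E$ over $B'$.

When looking for a replacement we may work with any $c'\mathcal J'\equiv_B c\mathcal J$ in place of $c\mathcal J$. An automorphism over $B$ then carries the result back, without changing the types over $B$ of the terms of $E$.

**Lemma 2.** *Assume $(*)$, with $p$ dependent. Then $I$ has a replacement whose terms realize $p$.*

*Proof.* Suppose not, and write $\mathcal I=(I,\mathcal J)$.

**Step 1.** *There is a $B$-indiscernible sequence $(c_n\mathcal I_n)_{n\in\mathbb Z}$ such that*

1. *$c_n\mathcal I_n\equiv_B c\,\mathcal I$ for all $n$;*
2. *$\mathcal I_k+\dots+\mathcal I_n$ is m.i. over $Bc_{<k}$ for all $k\le n$.*

Both conditions are expressed by formulas over $B$ and pass to subsequences. By extraction, it therefore suffices to satisfy them with a sequence indexed by $\omega$, not necessarily indiscernible.

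Start with $c_0\mathcal I_0=c\,\mathcal I$, and suppose the terms up to $n$ have been chosen. Condition (2) for $n+1$ is a set of formulas in the unknown $\mathcal I_{n+1}$. Take finitely many of them. They mention only finitely many terms of $\mathcal I_n$. Hence those with $k\le n$ are satisfied by every finite subarray of $\mathcal I_n$ of the right shape that lies beyond these terms. By Ramsey, one such subarray also satisfies those with $k=n+1$.

So $\mathcal I_{n+1}$ exists by compactness. The case $k=0$ gives $\mathcal I_{n+1}\equiv_B\mathcal I$, so we can choose $c_{n+1}$ satisfying (1). This proves Step 1.

Write $\mathcal I_n=(I_n,\mathcal J_n)$, and put
$$D=\{c_k:k<0\},\qquad B_n=B\cup\mathcal J_n\cup\mathcal J_{n+1}\cup\cdots .$$

**Step 2.** *If $n\ge0$ and $c'\equiv_{B_nD}c_n$, then $c'\equiv_{B_{n+1}c_{<n}}c_n$.*

Let $E=(c_{n-1},c_{n-2},\dots)$. Since the sequence of Step 1 is indiscernible, $E$ is indiscernible over $B_nc_n$. By (2), $\mathcal J_n$ is m.i. over $B_{n+1}E$. Hence $(E,\mathcal J_n)$ is m.i. over $B_{n+1}$.

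Also $c'\mathcal J_n\equiv_B c\mathcal J$. If $c'$ broke $E$ over $B_{n+1}$, we would get a replacement whose terms realize $p$. So $E$ is indiscernible over $B_{n+1}c'$.

Given a finite subsequence $e$ of $E$, choose a subsequence $d$ of the same length inside $D$. Then, over $B_{n+1}$,
$$c'e\equiv c'd\equiv c_nd\equiv c_ne .$$
This proves Step 2.

**Step 3.** *A single formula shatters $\{c_0,\dots,c_{n-1}\}$ for every $n$.*

As $c$ breaks $I$, there are finite subsequences $u,v$ of $I$ of equal length and a formula $\varphi$ over $B$ with $\varphi(c,u)\wedge\neg\varphi(c,v)$. Let $u_n,v_n$ be the corresponding subsequences of $I_n$. By (1), $\varphi(c_n,u_n)\wedge\neg\varphi(c_n,v_n)$ holds. By (2), all the $u_n$ and $v_n$ with $n\ge0$ have the same type over $B_0D$.

Fix $S\subseteq\omega$. By induction on $n\ge 0$ we find $w_n$ such that
$$w_n\equiv_{B_nD}u_0\qquad\text{and}\qquad \varphi(c_k,w_n)\Leftrightarrow k\in S\quad\text{for }0\le k<n .$$

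Take $w_0=u_0$. Given $w_n$, let $z=u_n$ if $n\in S$ and $z=v_n$ otherwise. Since $w_n\equiv_{B_nD}z$, there is $c'$ with
$$c'w_n\equiv_{B_nD}c_nz .$$
In particular, $\varphi(c',w_n)$ holds exactly when $n\in S$. By Step 2, some automorphism fixes $B_{n+1}c_{<n}$ pointwise and sends $c'$ to $c_n$. The image of $w_n$ under it is the required $w_{n+1}$.

This proves Step 3. By Lemma 1, it contradicts the dependence of $p$. ∎

**Proof of Theorem A.** Let $(I_t)_{t<\kappa}$ be a witness for $c\models p$ over $A$. By recursion on $t<\kappa$, replace $I_t$ using Lemma 2, with $\mathcal J$ the array of all the other current rows. At limit stages, including the end, take the union of the bases.

We have a witness for $c$ throughout. A broken row stays broken when the base grows. Mutual indiscernibility survives limit stages because each instance of it involves finitely many rows and parameters, and each row changes only once. At the end, all rows consist of realizations of $p$. ∎

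## 4. Independent types

Let $P$ be the set of realizations of $p$. Let $X,Y$ denote sets of finite tuples that are type-definable over $A$.

Write $\mathrm{IP}(X,Y)$ if some formula $\varphi(x,y)$ with parameters has the following property: for all $n$ and all $R\subseteq n\times n$, there are $a_i\in X$ and $b_j\in Y$ with $\varphi(a_i,b_j)\Leftrightarrow(i,j)\in R$. This relation is symmetric in $X$ and $Y$. By compactness, the property of $\varphi$ is equivalent to:

> (†) There is a sequence $(b_j)_{j<\omega}$ in $Y$ such that every assignment of truth values to the formulas $\varphi(x,b_j)$ is realized in $X$.

By Lemma 1, $\mathrm{IP}(P,\mathfrak C^m)$ fails for all $m$ if $p$ is dependent.

If the rows of an array are indexed by a cardinal $\lambda$, a *tail* of the array is its restriction to the indices in some interval $[\alpha,\lambda)$ with $\alpha<\lambda$.

**Lemma 3.** *Let $c\in X$, let $B\supseteq A$, and let $\lambda>|T|+|B|$ be regular. Suppose one of the following holds.*

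* *(a) $c$ has a witness over $B$ with $\lambda$ rows.*
* *(b) Some array with fewer than $\lambda$ rows, each indexed by $\lambda$, is m.i. over $B$, but none of its tails is m.i. over $Bc$.*

*Then $\mathrm{IP}(X,\mathfrak C^m)$ holds for some $m$. If all terms of the array lie in $Y$, then $\mathrm{IP}(X,Y^m)$ holds for some $m$.*

*Proof.* By pigeonhole, there are a single formula $\varphi$ over $B$ and finite subarrays $u_n,v_n$ ($n<\omega$), with $u_n$ of the same shape as $v_n$, such that $\varphi(c,u_n)\wedge\neg\varphi(c,v_n)$. In case (a), take each pair within one row, using different rows for different $n$. In case (b), one formula and one shape work in every tail, so we can take each pair beyond all the preceding pairs.

In either case, all sequences $(z_n)_{n<\omega}$ with $z_n\in\{u_n,v_n\}$ have the same type over $B$. Moving $(z_n)$ to $(u_n)$ by an automorphism over $B$, we see that conjugates of $c$ realize all truth assignments to the formulas $\varphi(x,u_n)$. This is (†). ∎

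**Lemma 4.** *Suppose $\mathrm{IP}(X^n,Y)$, and let $\lambda$ be an infinite cardinal. Then there are $B\supseteq A$ with $B\setminus A$ finite, a tuple $c\in X$, and a $B$-indiscernible sequence in $Y$ indexed by $\lambda$, no tail of which is indiscernible over $Bc$.*

*Proof.* Let $B_0$ be $A$ together with the parameters of $\varphi$. By (†) and extraction, there are a $B_0$-indiscernible sequence $(b_j)_{j<\lambda}$ in $Y$ and $c_1,\dots,c_n\in X$ such that $\varphi(c_1\dots c_n,b_j)$ holds exactly for even $j$.

Let $k$ be least such that no tail is indiscernible over $B_0c_1\dots c_k$. Take $B=B_0c_1\dots c_{k-1}$, $c=c_k$, and a tail that is indiscernible over $B$. ∎

**Proof of Theorem B.** Fix a regular $\lambda>|T|+|A|+\kappa$. Lemma 3(a) and symmetry give $\mathrm{IP}(\mathfrak C^n,P)$ for some $n$. Lemmas 4 and 3(b) then give $\mathrm{IP}(\mathfrak C,P^m)$ for some $m$, that is, $\mathrm{IP}(P^m,\mathfrak C)$.

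Apply Lemma 4 again. We get a finite extension $A'$ of $A$, some $c\models p$, and an $A'$-indiscernible sequence of singletons of length $\lambda$, all of whose tails $c$ breaks over $A'$. By regularity, we can choose $\kappa$ subsequences of order type $\omega$, each broken by $c$ and each lying beyond all the preceding ones. They are m.i. over $A'$. ∎

## 5. Ramakrishnan's question

By Theorem B, it remains to prove Theorem C for dependent $p$. Assume from now on that $p$ is dependent. Let $Z$ be the set of all coordinates of realizations of $p$. It is invariant under automorphisms over $A$.

We need the usual shrinking of indiscernibles, in the following form.

**Lemma 5.** *Let $B\supseteq A$, let $F\subseteq Z$ be countable, and let $\lambda>|T|+|B|$ be regular. If an array with fewer than $\lambda$ rows, each indexed by $\lambda$, is m.i. over $B$, then some tail of it is m.i. over $BF$.*

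*Proof.* Cover $F$ by countably many realizations of $p$. By Lemmas 3(b) and 1, we can add them to the base one at a time, passing to a tail each time. The intersection of these countably many tails is a tail. ∎

The next lemma shortens the terms of a row. Either one part of each term already gives a replacement, or that part can be made constant and put into the base. Simon [S2] uses a dichotomy of this kind for the order property and the independence property. Here we must also preserve all the other rows.

**Lemma 6.** *Assume $(*)$. Then $I$ has a replacement whose terms are single elements of $Z$.*

*Proof.* By Lemma 2 there is a replacement with terms in $Z^\ell$ for some $\ell$. Choose one with $\ell$ least, and rename it $I=(d_i)_{i<\omega}$ and its base $B$. A replacement for a replacement is a replacement, so $I$ has no replacement by shorter tuples from $Z$. Suppose for a contradiction that $\ell>1$.

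**Step 1: normalization.** We may assume that $\varphi(c,d_0)\wedge\neg\varphi(c,d_1)$ holds for some formula $\varphi$ over $B$.

To see this, extend $I$ to $(d_i)_{i\in\mathbb Q}$, keeping $(I,\mathcal J)$ m.i. over $B$. Any two increasing tuples of indices of the same length are connected by a chain of increasing tuples in which one entry changes at a time. Since $c$ breaks $I$, some such change, say between $i$ and $j>i$, alters the type over $Bc$. Add the terms at the unchanged indices to $B$. Then replace $I$ by an $\omega$-subsequence that begins $d_i,d_j$ and stays in the same gap between the unchanged indices. This is again a replacement with terms in $Z^\ell$, and it has the required property.

**Step 2: making one part constant.** Write $d_i=a_ib_i$ with both parts nonempty, and let $\bar a=(a_i)_{i<\omega}$. Take a regular $\lambda$ larger than $|T|+|B|$ and the number of rows of $\mathcal J$. Lengthen $\mathcal J$ to an array $\mathcal L$ with rows indexed by $\lambda$, such that $(I,\mathcal L)$ is m.i. over $B$.

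A *block* is the restriction of $\mathcal L$ to an interval $[\gamma,\gamma+\omega)$. For a block $\mathcal K$, let $\Sigma(x,\mathcal K,y,y')$ be the partial type saying
$$x\mathcal K\equiv_B c\mathcal J,\qquad \varphi(x,y),\qquad\neg\varphi(x,y').$$
For $i<j$ we have $\mathcal Kd_id_j\equiv_B\mathcal Jd_0d_1$, so $\Sigma(x,\mathcal K,d_i,d_j)$ is consistent.

List the pairs $i<j<\omega$ as $(i_\alpha,j_\alpha)_{\alpha<\lambda}$, with each pair occurring cofinally often. We construct decreasing tails $\mathcal L_\alpha$ of $\mathcal L$ and tuples $c_\alpha\models p$, for $\alpha<\lambda$, such that
$$(\bar a,\mathcal L_\alpha)\text{ is m.i. over }Bc_{<\alpha}.$$
Start with $\mathcal L_0=\mathcal L$, and take intersections at limits. Given $\mathcal L_\alpha$, write it as $\mathcal K_\alpha+\mathcal R$, where $\mathcal K_\alpha$ is its first block. Choose
$$c_\alpha\models\Sigma(x,\mathcal K_\alpha,d_{i_\alpha},d_{j_\alpha}).$$

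Now $(\bar a,\mathcal K_\alpha)$ is m.i. over $Bc_{<\alpha}\mathcal R$, and $c_\alpha\mathcal K_\alpha\equiv_Bc\mathcal J$. By minimality of $\ell$, the sequence $\bar a$ does not give a replacement. It is therefore indiscernible over $Bc_{\le\alpha}\mathcal R$. By Lemma 5, applied over $B\bar ac_{<\alpha}$, some tail $\mathcal L_{\alpha+1}$ of $\mathcal R$ is m.i. over $B\bar ac_{\le\alpha}$. This completes the recursion.

It follows that $\bar a$ is indiscernible over $Bc_{<\lambda}$. So for each $i<\omega$ we can choose $e_i$ with
$$a_0e_i\equiv_{Bc_{<\lambda}}a_ib_i .$$
The first clause of $\Sigma$ does not mention $y,y'$, and the other two do not mention the block. Hence
$$c_\alpha\models\Sigma(x,\mathcal K_\alpha,a_0e_{i_\alpha},a_0e_{j_\alpha})\qquad\text{for all }\alpha<\lambda.$$

**Step 3: a shorter replacement.** Let $\bar e=(e_i)_{i<\omega}$. All coordinates of $a_0\bar e$ lie in $Z$. By Lemma 5, some tail of $\mathcal L$ is m.i. over $Ba_0\bar e$. Fix a block $\mathcal K$ in this tail. Then $\mathcal K_\alpha\equiv_{Ba_0\bar e}\mathcal K$ for all sufficiently large $\alpha$. Since every pair occurs cofinally often, $\bar e$ has the following properties:

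* $\Sigma(x,\mathcal K,a_0e_i,a_0e_j)$ is consistent for all $i<j$;
* $\mathcal K$ is m.i. over $Ba_0\bar e$;
* $e_i\equiv_B b_0$ for all $i$.

Each property is expressed by formulas over $Ba_0\mathcal K$ that hold of all increasing tuples from $\bar e$. By extraction, we may therefore also assume that $\bar e$ is indiscernible over $Ba_0\mathcal K$.

Then $(\bar e,\mathcal K)$ is m.i. over $Ba_0$. Any $c'\models\Sigma(x,\mathcal K,a_0e_0,a_0e_1)$ breaks $\bar e$ over $Ba_0$ and satisfies $c'\mathcal K\equiv_Bc\mathcal J$. This gives a replacement by tuples from $Z$ of length less than $\ell$, a contradiction. ∎

**Proof of Theorem C.** If $p$ is independent, apply Theorem B. If $p$ is dependent, repeat the recursion in the proof of Theorem A with Lemma 6 in place of Lemma 2. ∎

## References

[Ch] A. Chernikov, *Theories without the tree property of the second kind*, Ann. Pure Appl. Logic 165 (2014), 695–723. arXiv:1204.0832.

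[CK] A. Chernikov and I. Kaplan, *Forking and dividing in NTP₂ theories*, J. Symb. Log. 77 (2012), 1–20.

[CS] A. Chernikov and P. Simon, *Externally definable sets and dependent pairs*, Israel J. Math. 194 (2013), 409–425.

[KS] I. Kaplan and P. Simon, *Witnessing dp-rank*, Notre Dame J. Form. Log. 55 (2014), 419–429. arXiv:1201.5799.

[S1] P. Simon, *Dp-minimality: invariant types and dp-rank*, J. Symb. Log. 79 (2014), 1025–1045. arXiv:1210.4479.

[S2] P. Simon, *A note on NIP and stability in one variable*, arXiv:2103.15799 (2021).

[TZ] K. Tent and M. Ziegler, *A Course in Model Theory*, Lecture Notes in Logic 40, Cambridge University Press, 2012.
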